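# Optimal parametric phase modulation in superconducting qubit lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative phase of two parametric pulses tunes the coupling of a qubit pair at fixed time-averaged frequencies. We show theoretically that drive phases alone can program a whole lattice. The magnitude and phase of each coupling are set by phases that belong to that bond only, for any smooth flux response. We compare this control with arbitrary modulation of the same peak frequency excursion. Phase-only control is exactly optimal for two qubits, where it raises the first-sideband ceiling of $0.582g$ toward the bare coupling $g$. On regular triangle-free lattices it is asymptotically optimal at weak drive, with a gain of $2.29$ over one sinusoidal tone per bond on the square lattice. For comparable detunings it is optimal within a universal constant at every drive strength. For two qubits we also obtain an exact tuning law in which the resonance does not move at any order in $g$.

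## I. Introduction

Quantum simulators and processors built from superconducting circuits need couplings that can be set bond by bond [1]. Tunable couplers achieve this with extra hardware [2]. Parametric modulation achieves it through the existing flux lines, by bridging the detuning of two qubits with a sideband [3]. Its drawback is that the drive amplitude sets the coupling and also shifts the mean qubit frequency. In a lattice, the same amplitude rescales the neighboring couplings [4].

The drive phase avoids the first problem. It has been used to switch the coupling of resonant qubits [5]. Ma *et al.* [6] extended it to detuned qubits and demonstrated the coupling $gJ_n(A)$, where $A$ depends on the relative phase of two sinusoidal pulses. Their result concerns one pair, and its first-sideband coupling cannot exceed $0.582g$. As we show below, its resonance also moves with the phase at second order in $g$.

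Existing lattice schemes set the magnitudes of the couplings by other means. Rosen *et al.* [4] programmed Peierls phases in a $4\times4$ array and fixed the magnitudes with drive amplitudes. Amplitudes also give site-resolved hopping in Refs. [7,8]. Kum *et al.* [9] synthesize arbitrary complex hopping from local pulses by solving a linear program for each target. Friese *et al.* [10] describe the time-optimal pulse sequences by complex cut polytopes. To our knowledge, it has remained open whether fixed waveforms can program every bond independently, and what strength is possible when the frequency excursion is bounded.

In this work we address both questions and then remove the residual shift for a pair. We use several older ideas: rectangular modulation [11], serrodyne frequency translation [12], and time-symmetric composite pulses [13]. Abrams *et al.* [14] obtained the XY gate family from the relative phase of two calibrated pulses, and theirs is the closest precursor of Sec. II D. The $1/\sqrt d$ law of Sec. II C is an analog of Shearer's bound on cuts in triangle-free graphs [15]. All results below are analytical.

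## II. Theory

### A. Parametric modulation of a lattice

We consider $N$ transmons on a connected graph, with $\hbar=1$:

$$
\mathcal H=\sum_j\Big[\omega_j(t)\,b_j^\dagger b_j+\frac{\alpha_j}{2}b_j^{\dagger2}b_j^2\Big]+\sum_{e=(i,j)}g_e\,(b_i^\dagger b_j+\text{H.c.}).\tag{1}
$$

Counter-rotating terms and flux crosstalk are omitted. Let $\langle\cdot\rangle$ denote the long-time average, and write $\omega_j=\bar\omega_j+f_j$ with $\langle f_j\rangle=0$. Each bond $e=(i,j)$ is oriented so that $\Delta_e=\bar\omega_i-\bar\omega_j>0$. With $\dot\theta_j=\omega_j$, the effective Hamiltonian to first order in the couplings is (see Appendix A)

$$
H_{\rm eff}=\sum_e g_ez_e\,\sigma_i^+\sigma_j^-+\text{H.c.},\qquad z_e=\big\langle e^{i(\theta_i-\theta_j)}\big\rangle.\tag{2}
$$

We call a drive *phase-only* if the flux on each qubit is a fixed periodic function of several angles $\nu_kt-\phi_k$, the $\nu_k$ are rationally independent, and only the $\phi_k$ are varied. After a linear filter and a nonlinear flux-to-frequency curve, the qubit frequency is still a fixed function of these angles.

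By the Kronecker–Weyl theorem, its time average equals its uniform average $\mathbb E$ over the torus of angles. Changing the phases only translates the torus, so $\bar\omega_j$ is exactly independent of them. This holds at every dc offset and line gain. A dynamical sweet spot [16] therefore persists at all phase settings.

### B. Parametric phase modulation of every bond

Let the graph be triangle-free, as the square, honeycomb and heavy-hexagon lattices are. A bond and the bonds touching it then form a tree. For almost every choice of the $\bar\omega_j$, the detunings on each such tree are rationally independent and Diophantine, and we assume this. Only qubits within distance three need different frequencies. Eight values thus suffice for a square lattice of any size, assigned to site $(m,n)$ by $m+3n \bmod 8$.

We drive both ends of every bond at its detuning:

$$
\omega_j(t)=\bar\omega_j+f_j(\mathbf x_j),\qquad \mathbf x_j=(\Delta_et-\phi_{je})_{e\ni j}.\tag{3}
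$$

Here $f_j$ is any smooth zero-mean function on the torus, so all harmonics and intermodulation products are included. The Diophantine condition gives a smooth zero-mean solution of $\sum_e\Delta_e\partial_eh_j=f_j$. We take $\theta_j=\bar\omega_jt+h_j(\mathbf x_j)$.

Let $w_{je}(x)$ be the average of $e^{ih_j}$ over all its arguments except that of bond $e$, which is held at $x$. The average in Eq. (2) is a torus average over the angles of $e$ and of the bonds touching it. The angle of $e$ is the only one shared by $h_i$ and $h_j$. The other angles can be integrated separately on the two qubits, which removes their phases. Hence

$$
z_e=\int_0^{2\pi}\frac{dx}{2\pi}\,e^{ix}\,w_{ie}(x-\phi_{ie})\,w_{je}^*(x-\phi_{je})=e^{i\phi_{je}}\,C_e(\delta\phi_e),\tag{4}
$$

where $\delta\phi_e=\phi_{ie}-\phi_{je}$ and $C_e$ is a fixed continuous function.

Equation (4) is exact in the drive strength and in the nonlinearity. The relative phase sets $|z_e|$, the common phase sets $\arg z_e$, and neither affects any other bond. One calibration curve per bond is therefore valid for every program.

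If $C_e$ has a zero, $z_e$ covers the whole disk of radius $\max|C_e|$. Appendix B shows that a single balancing of the amplitudes produces such zeros on all bonds at once, provided the conventional one-sided couplings do not vanish.

For example, take $h_j=a\sum_e\sin x_e$ on a lattice of degree $d$. The Jacobi–Anger expansion gives

$$
z_e=-i\,e^{i(\phi_{ie}+\phi_{je})/2}\,J_1\!\Big(2a\sin\frac{\delta\phi_e}{2}\Big)\,J_0(a)^{2d-2}.\tag{5}
$$

For $d=1$ this is the equal-amplitude result of Ref. [6]. Graphs with triangles are treated in Appendix G.

### C. Optimal coupling strength

We compare phase-only drives with all modulations that have the same mean frequencies and obey $|f_j(t)|\le\epsilon$. These competitors need not be periodic, and they may be redesigned for each target.

We call radii $\rho_e$ *attainable* if every pattern with $|z_e|\le\rho_e$ is produced by some competitor. We call them *phase-attainable* if a single phase-only drive with the same bound produces all these patterns. The following statements are proved in Appendixes C–F.

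**(i) Two qubits, any excursion.** Let $r=2\epsilon/\Delta$. Every modulation satisfies $|z|\le M(r)$, where

$$
M(r)=\begin{cases}\dfrac{2r\cos(\pi r/2)}{\pi(1-r^2)},&r<1,\\[2ex] \dfrac{r}{1+r},&r\ge1.\end{cases}\tag{6}
$$

The radius $M(r)$ is phase-attainable with one rectangular wave per qubit.

**(ii) Lattices, weak drive.** Let the graph be $d$-regular and triangle-free, and put $m_d=\mathbb E|\cos x_1+\dots+\cos x_d|$. As $\epsilon\to0$, all attainable radii satisfy

$$
\frac{2}{Nd}\sum_e\Delta_e\rho_e\le\Big(\frac{2m_d}{d}+o(1)\Big)\epsilon.\tag{7}
$$

The radii $\rho_e=(2m_d/d-o(1))\,\epsilon/\Delta_e$ are phase-attainable with a drive of the form (3), so the bound is sharp.

**(iii) Lattices, any excursion.** Suppose in addition that $d\ge2$ and that all detunings lie in $[\Delta,2\Delta]$. Let $\rho_{\rm all}$ and $\rho_{\rm phase}$ be the suprema of the attainable and phase-attainable common radius. With $\lambda=\min(1,2\epsilon/\Delta)$,

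$$
\frac{\lambda}{70\sqrt d}\le\rho_{\rm phase}\le\rho_{\rm all}\le\frac{2\lambda\sqrt{d-1}}{d}.\tag{8}
$$

For $\epsilon\ge2\sqrt d\,\Delta$, the lower bound improves to $0.54/\sqrt d$. Both lower bounds use drives of the form (3).

**(iv) Any graph, unlimited excursion.** For every $\eta>0$, one phase-only drive reproduces every pattern that any modulation can produce, within $\eta$ on each bond. This includes the patterns of time-optimal sequences of local phase pulses [9,10]. This drive uses additional tones and does not have the bond-by-bond form (4).

### D. Exact removal of the resonance shift

A fixed mean frequency does not imply a fixed resonance. In the sinusoidal two-qubit scheme, the off-resonant sidebands shift the qubit splitting by

$$
\frac{2g^2}{\Delta}S(A),\qquad S(A)=\sum_{k\ne0}\frac{J_{k-1}(A)^2}{k},\tag{9}
$$

at second order in $g$ (see Appendix H). The sum falls from $1$ in the off state to $0.20$ at the maximum coupling, $A=1.84$.

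For a pair, this dependence can be removed exactly by using the delays of identical flux bursts as the parametric phases. We work in the one-excitation subspace, in the eigenbasis of the idle Hamiltonian $E_0+D\sigma_z/2$, with $D>0$. Define

$$
Z(\zeta)=e^{-i\zeta\sigma_z/2},\qquad \sigma_\beta=\sigma_x\cos\beta+\sigma_y\sin\beta,\qquad R_\beta=e^{-i\vartheta\sigma_\beta}.
$$

Take any burst of duration $\tau$, including its settling tail. Its exact propagator has an Euler decomposition $e^{i\gamma}Z(\zeta_1)R_0Z(\zeta_2)$. We choose the burst so that $0<\vartheta\le\pi/4$.

Choose the idle time $t_w\in[2\pi/D,4\pi/D)$ for which $\zeta_1+\zeta_2+Dt_w=2\pi m$ with integer $m$. A frame consists of an idle $t_w/2+s$, the burst, and an idle $t_w/2-s$. Its propagator is

$$
e^{i(\gamma-E_0t_w)}Z(\beta)\,R_0\,Z(2\pi m-\beta)=e^{i\gamma'}R_\beta,\qquad \beta=\zeta_1+\frac{Dt_w}{2}-Ds.\tag{10}
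$$

The delay $s$ gives every value of $\beta$ modulo $2\pi$, and $\gamma'$ does not depend on $s$.

One period, $T=4(\tau+t_w)$, consists of four frames with phases $\beta,\ \beta-2\psi,\ \beta-2\psi,\ \beta$, where $0\le\psi\le\pi/2$. Put $\sigma_\perp=\sigma_{\beta+\pi/2}$. We use $\sigma_{\beta-2\psi}=\sigma_\beta\cos2\psi-\sigma_\perp\sin2\psi$ and $R_\beta\sigma_\perp R_\beta=\sigma_\perp$ to obtain

$$
R_\beta R_{\beta-2\psi}^2R_\beta=1-2\sin^22\vartheta\cos^2\psi-2i\sin2\vartheta\cos\psi\,\big(\sigma_\beta\cos2\vartheta\cos\psi-\sigma_\perp\sin\psi\big).\tag{11}
$$

There is no $\sigma_z$ term, and the common phase $4\gamma'$ relative to $|00\rangle$ is fixed. Both stroboscopic qubit frequencies are therefore exactly independent of $\beta$ and $\psi$. The evolution is a pure exchange. Equating the scalar part of Eq. (11) to $\cos(|g_{\rm eff}|T)$ gives

$$
|g_{\rm eff}|=\frac2T\arcsin(\sin2\vartheta\,\cos\psi),\tag{12}
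$$

and $\beta$ sets the phase of $g_{\rm eff}$. At $\psi=\pi/2$, Eq. (11) is exactly the identity, with no amplitudes to match.

The measured resonance is fixed as well. Changing $t_w$ by $y/D$ at fixed delays replaces each $R$ by $Z(y/2)RZ(y/2)$, up to a common phase. The sequence reads the same in both directions, so its product obeys $U(-y)=\sigma_zU(y)^\dagger\sigma_z$. The transfer probability after any number of periods is thus even in $y$. The chevron pattern is centered at the same repetition rate for every $\psi$.

Finally, let the burst contain $n$ periods of the optimal waves of statement (i). The maximum of Eq. (12) is then at least $gM(r)\,n/(n+2)-O(g^2)$ at fixed $n$ (see Appendix H). The exact scheme therefore approaches the optimal first-order strength as $n$ grows.

## III. Estimates for chip parameters

The sweet-spot experiment of Ref. [6] has $2g/2\pi=21$ MHz and $\Delta/2\pi\approx2\times70.8$ MHz. Sinusoidal frequency modulation limits its first-sideband splitting to $12.2$ MHz. For an assumed excursion $\epsilon=1.5\Delta$, Eq. (6) gives $15.75$ MHz. At weak drive, the gain over sinusoids is $4/\pi$.

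For the same parameters, Eq. (9) predicts that the resonance moves by about $1.2$ MHz between the off state and the Bessel maximum. The sequence of Sec. II D eliminates this motion.

In a lattice, $d$ incommensurate sinusoids with total peak $\epsilon$ give $\rho_e=\epsilon/(d\Delta_e)$ at weak drive. Statement (ii) improves this by the factor $2m_d=4W_d/\pi$, where $W_d$ is the mean length of a planar random walk of $d$ unit steps. The values $W_3=1.5746$ and $W_4=1.7991$ [17] give gains of $2.00$ on the honeycomb lattice and $2.29$ on the square lattice.

At stronger drive, Eq. (5) with $a=1/2$ gives a fully programmable disk of radius $0.30g$ on every square-lattice bond. Reference [4] operated near $0.34g$, with the drive phases controlling only the Peierls phases.

## IV. Conclusion

Fixed waveforms with adjustable phases can set every complex coupling of a qubit lattice independently, at exactly constant mean frequencies. This control matches arbitrary modulation for two qubits at every excursion, and on regular triangle-free lattices at weak drive. For comparable detunings it stays within a constant factor at every drive strength. For a pair, it can also hold the resonance fixed to all orders.

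These results have limits. The lattice and optimality statements are of first order in $g$, so $g$ must be small compared with the offsets of the significant unwanted sidebands. Second-order shifts remain in a lattice. The optimal waveforms need more bandwidth than sinusoids, and the constants in Eq. (8) are not sharp. The exact sequence does not cancel leakage or conditional phase in the two-excitation subspace. No experiment or simulation is reported here.

## Appendix A: Validity of the effective Hamiltonian

Fix the excitation number, and let $V(t)$ be the coupling term of Eq. (1) in the interaction picture. For our drives it is a bounded almost periodic matrix, with mean $\bar V$.

The elements leading from $|11\rangle$ to $|20\rangle$ or $|02\rangle$ carry an extra factor $e^{i\alpha_jt}$. Their mean vanishes unless $\alpha_j$ is an integer combination of the tones and detunings, which we exclude. The computational subspace is then invariant under $\bar V$, and $\bar V$ acts on it as $H_{\rm eff}$.

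Put $Q(t)=\int_0^t(V-\bar V)\,dt'$. One integration by parts [18] bounds the propagator by

$$
\|U(t)-e^{-i\bar Vt}\|\le\big(1+2t\sup\|V\|\big)\sup_{t'\le t}\|Q(t')\|.
$$

Let all couplings scale with $g$. Then $\|Q(t)\|=g\,o(t)$, so the error vanishes as $g\to0$ on times of order $1/g$.

## Appendix B: Off state under a nonlinear response

We use the Poincaré–Miranda theorem [19]. It states that a continuous map from an $n$-cube to $\mathbb R^n$ has a zero if its $k$th component has opposite signs on the $k$th pair of faces, for every $k$.

Let the flux at each SQUID be a sum of cosine tones, with the line phases absorbed in the $\phi_{je}$. For any flux-to-frequency curve, $f_j$ is then even and $h_j$ is odd. Hence $w_{je}(-x)=w_{je}^*(x)$, and $C_e(0)$ and $C_e(\pi)$ are real.

Divide the amplitude of tone $e$ between qubits $i$ and $j$ in the ratio $(1-s_e):s_e$, with $s_e\in[0,1]$. We assume that the dc biases can be adjusted continuously to hold the $\bar\omega_j$. We also assume that the one-sided coupling of $e$ is nonzero throughout the faces $s_e=0$ and $s_e=1$. It then has a constant sign on each face.

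At $s_e=0$, $w_{je}$ is constant, so $C_e(\pi)=-C_e(0)$. At $s_e=1$, $w_{ie}$ is constant, so $C_e(\pi)=C_e(0)$. One of $C_e(0)$ and $C_e(\pi)$ therefore has opposite signs on the two faces. The theorem gives one choice of all the $s_e$ at which every $C_e$ has a zero.

## Appendix C: Optimal coupling of two qubits

Let $\theta=\theta_1-\theta_2$, shifted by a constant so that $|z|=\langle\cos\theta\rangle$. The speed $v=\dot\theta/\Delta$ lies in $[1-r,1+r]$ and has mean 1. A continuous periodic function $G$ is its mean plus the derivative of a bounded function. Hence

$$
\langle v\,G(\theta)\rangle=\mathbb E\,G.\tag{C1}
$$

For $r\ge1$, we have $1-\cos\theta\ge v(1-\cos\theta)/(1+r)$. Averaging gives $|z|\le r/(1+r)$.

For $r<1$, put $\xi=\pi(1-r)/2$ and $y=\cos\theta-\cos\xi$, with positive and negative parts $y_\pm$. Then

$$
y\le v\Big(\frac{y_+}{1-r}-\frac{y_-}{1+r}\Big).
$$

Direct integration gives $\pi\,\mathbb E y_+=\sin\xi-\xi\cos\xi$ and $\pi\,\mathbb E y_-=\sin\xi+(\pi-\xi)\cos\xi$. On applying Eq. (C1), the terms in $\cos\xi$ cancel, and

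$$
|z|\le\frac{\sin\xi}{\pi}\Big(\frac1{1-r}-\frac1{1+r}\Big)=M(r).
$$

To reach the bound, define a rectangular wave $p$ on $[-\pi,\pi]$. For $r<1$, set $p=-1$ on $|x|<\pi/2$. For $r\ge1$, set $p=-1/r$ on $|x|<\pi r/(1+r)$. In both cases set $p=1$ elsewhere, so that $p$ has zero mean. Let $P$ be its odd periodic antiderivative.

Take $f_1=\epsilon p(x-\phi_1)$ and $f_2=-\epsilon p(x-\phi_2)$, with $x=\Delta t$. Then

$$
\theta=x+\frac r2\big[P(x-\phi_1)+P(x-\phi_2)\big].
$$

Consider $\phi_1=\phi_2=0$. For $r<1$, we have $v=1-r$ on $|\theta|<\xi$ and $v=1+r$ elsewhere. For $r\ge1$, either $\theta=0$ modulo $2\pi$ or $v=1+r$. Both inequalities above are then equalities, so $z=M(r)$.

For $\phi_{1,2}=\chi\pm\psi$, a shift of $x$ gives $z=e^{i\chi}c(\psi)$. The function $c$ is real because $P(x-\psi)+P(x+\psi)$ is odd. Also $c(\pi)=-c(0)$, because $(\chi,\psi)=(0,\pi)$ and $(\pi,0)$ describe the same drive. By continuity, $z$ covers the disk of radius $M(r)$.

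## Appendix D: Upper bounds for lattices

Put $\theta_e=\theta_i-\theta_j$. The derivative of $e^{i\theta_e}$ has zero time average, so every modulation obeys

$$
\Delta_ez_e=-\big\langle(f_i-f_j)\,e^{i\theta_e}\big\rangle.\tag{D1}
$$

*Weak drive.* Take the target $z_e=\rho_e$. Summing the real part of Eq. (D1) and collecting the terms of each qubit gives

$$
\sum_e\Delta_e\rho_e\le\epsilon\sum_j\Big\langle\Big|\sum_{e\ni j}\pm\cos\theta_e\Big|\Big\rangle.\tag{D2}
$$

Upper limits are understood where an average does not exist.

Let $\mathbf k\ne0$ be an integer vector on the bonds at $j$. The argument for Eq. (D1) also gives

$$
|\langle e^{i\mathbf k\cdot\boldsymbol\theta}\rangle|\le\frac{2\epsilon\|\mathbf k\|_1}{|\mathbf k\cdot\boldsymbol\Delta|}.
$$

Now approximate $|\sum\pm\cos x_e|$ uniformly by trigonometric polynomials. Each average in Eq. (D2) then tends to $m_d$ as $\epsilon\to0$, uniformly over modulations. This proves Eq. (7).

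*Any excursion.* Greaves, Mohar and O [20] proved that every finite connected graph carries a Hermitian matrix $K$, with entries $\pm i$ on bonds and zero elsewhere, whose norm is at most the spectral radius of the universal cover. For a $d$-regular graph this gives $\|K\|\le2\sqrt{d-1}$.

Put $u_j=e^{i\theta_j}$ and $z_{ij}=\langle u_iu_j^*\rangle$. The target $z_{ij}=\rho K_{ij}$ requires

$$
Nd\rho=\langle u^\dagger Ku\rangle\le N\|K\|.
$$

The target $z_{ij}=i\rho\,\mathrm{sgn}(\bar\omega_i-\bar\omega_j)K_{ij}$ is also Hermitian. With $F=\mathrm{diag}(f_j)$, Eq. (D1) gives

$$
Nd\rho\Delta\le\Big|\sum_{i,j}K_{ij}(\bar\omega_i-\bar\omega_j)z_{ij}^*\Big|=\big|\langle u^\dagger[F,K]u\rangle\big|\le2\epsilon N\|K\|.
$$

Together these give the upper bound in Eq. (8).

## Appendix E: Waveforms for lattices

The functions $h_j$ below are odd, and they change sign when all angles are shifted by $\pi$. Put $Y=h_i-h_j$, including the drive phases, and $q_{je}=\mathbb E[h_j(\mathbf x)\sin x_e]$. Integration by parts in $x_e$ gives

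$$
z_e=\mathbb E[e^{ix_e}e^{iY}]=-\mathbb E[e^{ix_e}(\partial_eY)e^{iY}]=-\mathbb E[e^{ix_e}(\partial_eY)\cos Y].
$$

The sine term drops out under the shift by $\pi$. Replacing $\cos Y$ by 1 yields, in terms of supremum norms,

$$
z_e=q_{je}e^{i\phi_{je}}-q_{ie}e^{i\phi_{ie}}+\mathcal R_e,\qquad|\mathcal R_e|\le\tfrac12\|\partial_eY\|\,\|Y\|^2.\tag{E1}
$$

As in Appendix B, $C_e(0)$ is real.

*Weak drive.* Fix a small $\kappa>0$. Let $p$ be a Fejér mean of $\mathrm{sgn}(\sum_e\cos x_e)$. It is an even trigonometric polynomial with $|p|\le1$, and it changes sign under the shift by $\pi$. By symmetry, $c=\mathbb E[p\cos x_e]$ is the same for all $e$, and it tends to $m_d/d$ as the Fejér order grows. Take

$$
f_j=\epsilon\Big[(1-\kappa)p+\frac\kappa d\sum_{e\ni j}\pm s_e\cos x_e\Big],\qquad s_e\in[-1,1],
$$

with the plus sign at the higher-frequency end of $e$. Then $|f_j|\le\epsilon$, and $h_j$ and its derivatives are $O(\epsilon)$. Since $q_{je}=\mathbb E[f_j\cos x_e]/\Delta_e$, Eq. (E1) gives

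$$
C_e(0)=-\frac{\epsilon\kappa s_e}{d\Delta_e}+O(\epsilon^3),\qquad C_e(\pi)=\frac{2(1-\kappa)c\,\epsilon}{\Delta_e}+O(\epsilon^3),
$$

uniformly in the $s_e$. For small $\epsilon$, the Poincaré–Miranda theorem makes all $C_e(0)$ vanish together. Taking $\kappa$ small and the Fejér order large completes statement (ii).

*Any excursion.* Put $\kappa=\lambda/7$ and $\nu_e=\Delta_e/\Delta\in[1,2]$. For $s_e\in[0,1]$, put $a_{ie}=(1-s_e)/\sqrt d$ and $a_{je}=s_e/\sqrt d$. Define

$$
p_j=\sin\Big(\sum_{e\ni j}a_{je}\cos x_e\Big),\qquad h_j(\mathbf x)=\frac\kappa2\int_{-\infty}^\infty\mathrm{sgn}(y)\,e^{-|y|}\,p_j(\mathbf x-\boldsymbol\nu y)\,dy.
$$

Then $\|h_j\|\le\kappa$ and $\|\partial_eh_j\|\le\kappa a_{je}$. Integration by parts in $y$ gives

$$
f_j=\kappa\Delta\Big[p_j(\mathbf x)-\tfrac12\int e^{-|y|}p_j(\mathbf x-\boldsymbol\nu y)\,dy\Big],
$$

so $|f_j|\le2\kappa\Delta\le\epsilon$.

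The bounds $J_0(a)\ge1-a^2/4$ and $J_1(a)\ge(a/2)(1-a^2/8)$ give

$$
q_{je}=\frac{\kappa\nu_e}{1+\nu_e^2}\,J_1(a_{je})\prod_{e'\ni j,\ e'\ne e}J_0(a_{je'})\ge\frac{2\kappa}5\cdot\frac{3a_{je}}8=\frac{3\kappa a_{je}}{20}.
$$

The remainder obeys $|\mathcal R_e|\le2\kappa^3/\sqrt d\le\kappa/(20\sqrt d)$. Thus $C_e(0)$ is negative at $s_e=0$ and positive at $s_e=1$, and all $C_e(0)$ vanish at some point of the cube. At that point $|C_e(\pi)|\ge\kappa/(10\sqrt d)$, which is the lower bound in Eq. (8).

The same Bessel bounds applied to Eq. (5) give a radius of at least $a(1-da^2/2)$. For $a^2=2/(3d)$, this exceeds $0.54/\sqrt d$, and the excursion is at most $2da\Delta<2\sqrt d\,\Delta$.

## Appendix F: Unlimited excursion

Any pattern lies in the compact convex hull of the patterns $u_iu_j^*$ with $|u_j|=1$, which is the convex geometry used in Ref. [10]. The pattern is therefore the expectation of $u_iu_j^*$ for some random vector $u$.

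The mean of $L$ independent samples has expected total squared error at most $N_b/L$, where $N_b$ is the number of bonds. Fix $L\ge4N_b/\eta^2$. For every pattern, some vectors $u^{(1)},\dots,u^{(L)}$ then reproduce it within $\eta/2$ on all bonds.

Choose $\nu_0,\mu_1,\dots,\mu_L$ so that $\nu_0$ and the $\mu_l-\bar\omega_j$ are rationally independent for each $j$. Qubit $j$ receives the angles $\nu_0t$ and $x_{jl}=(\mu_l-\bar\omega_j)t-\phi_{jl}$. Divide the circle into $L$ equal arcs. While $\nu_0t$ lies in arc $l$, set $h_j=x_{jl}$, reduced to $(-\pi,\pi]$. On that arc $e^{i\theta_j}=e^{i(\mu_lt-\phi_{jl})}$, so

$$
z_e=\frac1L\sum_le^{-i(\phi_{il}-\phi_{jl})}.
$$

We choose $e^{-i\phi_{jl}}=u_j^{(l)}$.

Finally, replace each $h_j$ by a real trigonometric polynomial within $\eta/4$ in $L^1$, which makes the excursion finite. By equidistribution, each $z_e$ changes by at most $\eta/2$ at every phase setting. This proves statement (iv).

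## Appendix G: Graphs with triangles

The detunings around a triangle are linearly dependent, so the derivation of Eq. (4) does not apply. Instead, give each bond two frequencies $\mu_{e1}$ and $\mu_{e2}$, with all $\mu_{el}$ and $\bar\omega_j$ rationally independent. Drive qubit $j$ at $\mu_{el}-\bar\omega_j$ with phase $\phi_{jel}$.

In the average for $z_e$, each tone of another bond contains its own frequency $\mu$. Its angle is independent of the rest, and its phase drops out for any response. Thus $z_e$ again depends only on the phases of $e$.

For sinusoids of modulation index $a$, write $\phi_{je1}-\phi_{ie1}=\chi+\psi$ and $\phi_{je2}-\phi_{ie2}=\chi-\psi$. With qubit degrees $d_i,d_j\le d$, the Jacobi–Anger expansion gives

$$
z_e=2e^{i\chi}J_0(a)^{2(d_i+d_j-2)}\sum_{k\ge1}J_k(a)^2J_{k-1}(a)^2\cos[(2k-1)\psi].
$$

This vanishes at $\psi=\pi/2$. At $\psi=0$ its modulus is at least $(a^2/2)(1-da^2)$, which equals $1/(8d)$ for $a^2=1/(2d)$.

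The order $1/d$ cannot be improved in general. On the complete graph of degree $d$, the target $z_e=-\rho$ requires $0\le\langle|\sum_ju_j|^2\rangle=N(1-d\rho)$.

## Appendix H: Resonance shift and burst strength

At the first-sideband resonance, the sinusoidal scheme has the Hamiltonian $g\sum_kc_ke^{ik\Delta t}\sigma^++\text{H.c.}$, with $|c_k|=|J_{k-1}(A)|$. Its Fourier components satisfy $[H_k,H_{-k}]=g^2(|c_k|^2-|c_{-k}|^2)\sigma_z$. The second-order term $\sum_{k\ge1}[H_k,H_{-k}]/(k\Delta)$ of the high-frequency expansion [21] then gives Eq. (9). At $A=1.84$, the values $J_0=J_2=0.316$, $J_1=0.582$ and $J_3=0.105$ give $S=0.20$.

Sweeping the drive frequency also changes $A$, which displaces the minimum gap by a term proportional to $J_1J_1'$. This term vanishes at both settings compared in Sec. II D.

For the burst, take $\tau=2\pi n/\Delta$, the waves of Appendix C with $\phi_1=\phi_2=0$, and idle frequencies $\bar\omega_j$. The relative phase of the qubits advances by $2\pi n$, so the propagator at $g=0$ is a multiple of the identity. Its first-order off-diagonal element has modulus $gM(r)\tau$. The $O(g)$ rotation to the idle eigenbasis changes this element only at second order. Hence $\vartheta=gM(r)\tau+O(g^2)$.

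Since $D\ge\Delta$, we have $t_w<4\pi/\Delta$. The maximum of Eq. (12) is therefore

$$
\frac{\vartheta}{\tau+t_w}\ge gM(r)\,\frac{n}{n+2}-O(g^2).
$$
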